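\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}

\begin{document}
\title{Sharp spectral threshold for chaos synchronization in networks of Bernoulli maps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how strong the transversal contraction must be to synchronize almost every orbit of $N$ coupled maps $\beta x \bmod 1$, whatever the symmetric coupling. For rational $1<\beta\le 2$ the critical value of the largest transversal Lyapunov exponent is $\ln(\beta/N)+o(1)$, rather than zero as proposed by Pereira {\it et al.} [arXiv:0809.0294]. The same law holds for almost every $\beta\in(1,2)$ along a set of sizes of density one, and up to a bounded error for every rational $\beta>2$. The critical value is exactly zero when $\beta>N+1$. All results are proved analytically.
\end{abstract}

\maketitle

Identical chaotic units can be made to follow a common trajectory by coupling them strongly enough \cite{pikovsky}. The usual test for this complete synchronization is linear: one asks whether the largest Lyapunov exponent transversal to the synchronized state, $\lambda_\perp$, is negative. The appeal of the test is that the network enters only through the spectrum of its coupling matrix \cite{jost}. It concerns infinitesimal perturbations, however. If the local map is discontinuous, two nearby sites can fall on opposite sides of a discontinuity and be separated in a single step.

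For couplings that decay as a power of the distance, the region $\lambda_\perp<0$ was computed by Anteneodo {\it et al.} \cite{celia}. Cencini and Torcini \cite{cencini} observed numerically that, for Bernoulli maps in part of this region, the synchronization time grows exponentially with the lattice size. Pereira, Pinto, Viana and Lopes \cite{pereira} (see also \cite{pereira2}) attributed the discrepancy to transients. Using periodic-orbit theory, they argued that $\lambda_\perp<0$ makes almost every orbit synchronize in a general hyperbolic coupled map lattice (CML). The rigorous thresholds for finitely many Bernoulli maps that we know of concern two sites. They are due to Keller, K\"unzle and Nowicki \cite{keller} for slope $2$, and to Zhang and Wang \cite{zhang} for slopes $2$ and $\pm3$.

In this letter we treat arbitrary symmetric couplings. We prove the claim of Ref.~\cite{pereira} when the slope is large compared with the number of sites, show that it fails for every slope once the lattice is large, and find the spectral criterion that replaces it.

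We consider the CML
\begin{equation}
\label{cml}
\mathbf{x}_{n+1}=\mathbf{B}\mathbf{F}(\mathbf{x}_n),\qquad \mathbf{x}_n\in[0,1)^N,
\end{equation}
where $N\ge2$ and $\mathbf F$ applies $f(x)=\beta x \bmod 1$, $\beta>1$, at each site. A {\it coupling} is any symmetric matrix $\mathbf B$ with nonnegative entries and $\mathbf{Be}=\mathbf e$, where $\mathbf e=(1,\dots,1)^T$. This includes the power-law couplings of Refs.~\cite{celia,cencini,pereira}. If $\rho$ is the spectral radius of $\mathbf B$ on $\mathbf e^\perp$, then $\lambda_\perp=\ln(\beta\rho)$.

We write $\bar x$ and $\sigma(\mathbf x)$ for the mean and the standard deviation of the components of $\mathbf x$. An orbit {\it synchronizes} if $\sigma(\mathbf x_n)\to0$. Put $\mathbf z_n=\beta\mathbf x_n$, and let $\mathbf y_n=\mathbf F(\mathbf x_n)$ be its fractional part. Then
\begin{gather}
\bar z_{n+1}=\beta\bar y_n,\qquad \sigma(\mathbf z_{n+1})\le\beta\rho\,\sigma(\mathbf y_n),\nonumber\\
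\sigma(\mathbf y_n)^2\le\bar y_n(1-\bar y_n)\le 1/4. \label{basic}
\end{gather}
We call a time $n\ge1$ a {\it split} if the components of $\mathbf z_n$ do not all have the same integer part. At the other times $n\ge1$ we have $\sigma(\mathbf y_n)=\sigma(\mathbf z_n)$. Hence, if $\beta\rho<1$, an orbit with finitely many splits synchronizes.

The condition $\beta\rho<1$ is necessary. Indeed, let $\mathbf u\perp\mathbf e$ be an eigenvector of $\beta\mathbf B$ with eigenvalue $\mu$, $|\mu|\ge1$. The numbers $c_n=\mathbf u\cdot\mathbf z_n$ obey $c_{n+1}=\mu(c_n-\mathbf u\cdot\lfloor\mathbf z_n\rfloor)$, and the last scalar product takes finitely many values. If $c_n\to0$, this product eventually vanishes, and therefore so does $c_n$. This confines $c_0$ to a countable set, so the synchronizing orbits have zero Lebesgue measure.

Let $\rho_c(\beta,N)$ be the infimum of $\rho$ over the couplings for which a set of initial conditions of positive measure fails to synchronize. Thus $\rho<\rho_c$ is the best sufficient condition for almost sure synchronization that can be written as a bound on $\lambda_\perp$. We have just seen that $\rho_c\le1/\beta$, and the claim of Ref.~\cite{pereira} amounts to equality. Our results are the following.

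(A) {\it For every $\beta>1$ there is a constant $C$ such that, for all large $N$, some coupling with positive entries and $\rho=1/N+C/N^2$ has a nonempty open set of orbits that never synchronize. This set persists under small changes of the coupling.}

(B) {\it For every rational $\beta\in(1,2]$,
\begin{equation}
\label{main}
\lim_{N\to\infty}N\rho_c(\beta,N)=1 .
\end{equation}
For almost every $\beta\in(1,2)$, Eq.~(\ref{main}) holds along a set of $N$ of density one. For rational $\beta>2$, $N\rho_c$ lies between two positive constants for all large $N$.}

(C) {\it If $\beta>N+1$, then $\rho_c=1/\beta$. That is, for every coupling, almost all orbits synchronize if and only if $\lambda_\perp<0$.}

The main result is (B). It covers the doubling map and the slope $\beta=1.1$ used in Ref.~\cite{pereira}. Below, $C$ denotes positive constants that may change from line to line. Neither they nor the constants implied in $O(\cdot)$ depend on $N$, on the coupling or on the orbit.

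We begin with (A). The idea is to hold two large groups of sites on opposite sides of a discontinuity, with a few evenly spaced sites between them. These few sites measure the unstable mean field and correct it in discrete steps, as in stabilization by quantized feedback \cite{delchamps}.

Label the sites $i=0,\dots,N-1$ and let $0<\eta\le1$. Define
\begin{equation}
\psi_i=i-\frac{N-1}{\beta},\quad \phi_i=\max\{-L_-,\min\{\psi_i,L_+\}\},
\end{equation}
where $L_\pm\ge0$ and $L_-+L_+=\beta(1+\eta)$. By continuity we can choose $L_+$ so that $\bar\phi=0$. There are $N/\beta+O(1)$ sites with $\phi_i=-L_-$, and all but $O(1)$ of the others have $\phi_i=L_+$. Therefore
\begin{align}
L_+&=1+\eta+O(1/N),\nonumber\\
L_-&=(1+\eta)(\beta-1)+O(1/N),\label{L}\\
|\bm\phi|^2&=N(1+\eta)^2(\beta-1)+O(1).\nonumber
\end{align}
The matrix
\begin{equation}
\label{B}
\mathbf B=\frac{\mathbf e\mathbf e^T}{N}-\frac{1+\eta}{N}\,\frac{\bm\phi\bm\phi^T}{|\bm\phi|^2}
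\end{equation}
has entries $1/N+O(1/N^2)$. For large $N$ it is a positive coupling with $\rho=(1+\eta)/N$.

For $0<\zeta\le1$ let $U$ be the open set of points $\mathbf z=\mathbf e+(v\mathbf e+\bm\phi+\mathbf w)/N$ with $\bar w=0$, $\max|w_i|<\zeta$ and
\begin{equation}
-1-2\beta\zeta<v<\beta-1+2\beta\zeta .
\end{equation}
For large $N$ all components of such points lie between $0$ and $\min\{\beta,2\}$. Suppose that
\begin{equation}
\label{margin}
(2\beta+1)\zeta<\min\{L_+-1,\;L_--\beta+1\}.
\end{equation}
Then $v+\phi_i+w_i$ is positive where $\phi_i=L_+$ and negative where $\phi_i=-L_-$, so it always has the sign of $v+\psi_i+w_i$. Thus $z^{(i)}<1$ exactly when $i<X-w_i$, where $X=(N-1)/\beta-v$. The number $j$ of these sites lies in $[X-\zeta,X+1+\zeta]$. The next value of $v$ is $v'=\beta(v+j)-N$, and so
\begin{equation}
-1-\beta\zeta\le v'\le\beta-1+\beta\zeta .
\end{equation}

The fractional part $\mathbf y$ of $\mathbf z$ equals $1+O(1/N)$ on these $j$ sites and $O(1/N)$ elsewhere. Hence $\bm\phi\cdot\mathbf y=-NL_-/\beta+O(1)$. By Eqs.~(\ref{L}) and (\ref{B}), the next value of $\bm\phi+\mathbf w$ is
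\begin{equation}
-\beta(1+\eta)\frac{\bm\phi\cdot\mathbf y}{|\bm\phi|^2}\,\bm\phi=[1+O(1/N)]\,\bm\phi .
\end{equation}
Thus $\max|w_i'|\le C_1/N$, with $C_1$ independent of $\eta$ and $\zeta$. Take $\zeta=2C_1/N$, and then $\eta=C/N$ with $C$ large enough for (\ref{margin}). The set $U$ is now mapped into a compact subset of itself, and this survives small changes of $\mathbf B$. Every point of $U$ has two components at least $1/N$ apart. This proves (A), and with it the upper bounds in (B).

The example also locates the gap in Ref.~\cite{pereira}. The periodic-orbit formula \cite{ogy} used there describes the natural measure of one attractor. That the synchronized periodic orbits have total weight one does not exclude a second attracting set.

We turn to the lower bounds in (B). Fix $0<\kappa<\kappa'<1$, let $N$ be large, and consider all couplings with $\rho\le\kappa/N$. We shall show that infinitely many splits can occur only if $\bar x_0$ lies in a set of Hausdorff dimension less than one. We deal first with consecutive splits, and then with splits separated by pauses.

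For $n\ge1$ the components of $\mathbf z_n$ are within $\sqrt N\sigma(\mathbf z_n)=O(N^{-1/2})$ of their mean. At a split there is therefore a unique integer $l_n$ with $\min_i z_n^{(i)}<l_n\le\max_i z_n^{(i)}$, and $1\le l_n<\beta$. Let $j_n=N\theta_n$ be the number of components smaller than $l_n$, and put $v_n=N(\bar z_n-l_n)$. Then
\begin{equation}
\label{v}
N\bar y_n=v_n+j_n,\quad |v_n|\le N^{3/2}\sigma(\mathbf z_n)=O(\sqrt N).
\end{equation}
If $\Delta$ is the distance between the means of the lower and upper groups, then $\theta_n(1-\theta_n)\Delta^2\le\sigma(\mathbf z_n)^2$. Since $l_n$ lies between these means, $-\theta_n\Delta\le v_n/N\le(1-\theta_n)\Delta$. This gives Cantelli's inequality in the form
\begin{equation}
\label{cantelli}
-\sqrt{\frac{\theta_n}{1-\theta_n}}\le\frac{v_n}{N\sigma(\mathbf z_n)}\le\sqrt{\frac{1-\theta_n}{\theta_n}} .
\end{equation}

Suppose that both $n$ and $n+1$ are splits. Then
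\begin{equation}
\label{run}
\beta v_n-v_{n+1}=Nl_{n+1}-\beta j_n ,
\end{equation}
so that $\theta_n=l_{n+1}/\beta+O(N^{-1/2})$. If $\beta\le2$, then $l_n=l_{n+1}=1$ and $\bar y_{n-1}=1/\beta+O(N^{-1/2})$. Equation~(\ref{basic}) gives $N\sigma(\mathbf z_n)\le\kappa\sqrt{\beta-1}+O(N^{-1/2})$, and Eq.~(\ref{cantelli}) yields
\begin{equation}
v_n\in W:=[-\kappa',\kappa'(\beta-1)].
\end{equation}
The increment (\ref{run}) belongs to $\Lambda=N+\beta\mathbb Z$, an arithmetic progression of step $h=\beta$. The essential point is that {\it the window is shorter than the step}: $|W|=\kappa'\beta<h$.

If instead $\beta=p/q>2$ with $p,q$ positive integers, then $\theta_n$ is still bounded away from $0$ and $1$. Hence $|v_n|\le C\kappa$, with $C$ depending only on $\beta$. In this case we take $h=1/q$, $\Lambda=h\mathbb Z$ and $W=[-h/4,h/4]$, and we fix $\kappa$ so small that $v_n\in W$. In both cases $g=h-|W|$ is positive and $0$ is interior to $W$.

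Call $u_0,\dots,u_m\in W$ a {\it chain} if all increments $\beta u_i-u_{i+1}$ lie in $\Lambda$. The number $\beta^mu_0-u_m$ depends only on the word formed by the increments. Let $R_m$ be the set of these numbers, and define $s\in(0,1)$ by
\begin{equation}
\label{s}
\beta^s=1+(\beta-1)|W|/h .
\end{equation}
We claim that, for every $m\ge0$ and every interval $I$,
\begin{equation}
\label{count}
\#(R_m\cap I)\le C(1+|I|)^s .
\end{equation}

The chains to be counted start in $J_0=W\cap\beta^{-m}(I+W)$. For each word of length $i$ realized from $J_0$, the possible values of $u_i$ form an interval $J\subset W$. Give this word the weight $|J|+g$, and let $\Phi_i$ be the total weight. The continuations of the word correspond to the pieces of $\beta J\cap(W+\Lambda)$, which are separated by gaps of length $g$. Their total weight is thus at most $\beta|J|+g$, which in turn is at most $\beta^s(|J|+g)$. Summing over words and using induction, we get
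\begin{equation}
\Phi_i\le\beta^i|J_0|+g,\qquad \Phi_{i+1}\le\beta^s\Phi_i .
\end{equation}
Take the largest $i\le m$ with $\beta^i|J_0|\le h$. Then $\Phi_m\le2h\beta^{s(m-i)}$ and $\beta^{m-i}\le\beta(1+|I|/h)$. There are at most $\Phi_m/g$ words of length $m$, which proves (\ref{count}).

In particular $\#R_m\le C\beta^{sm}$. The set $K$ of starting points of infinite chains is covered by that many intervals of length $h\beta^{-m}$, so its dimension is at most $s$. If all sufficiently late times are splits, then some $v_n$ belongs to $K$.

Pauses need a separate argument, because an orbit that has left the window might be aimed precisely at a later discontinuity. Call a split $T$ a {\it return} if the preceding split was at time $T-k$ with $k\ge2$. Then $\sigma(\mathbf z_T)\le(\beta/N)^k$, and Eq.~(\ref{v}) gives
\begin{equation}
\label{return}
|v_T|\le\delta^k,\qquad\delta=\beta N^{-1/4}.
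\end{equation}
Let $T<T'$ be consecutive returns. The splits from $T$ to $T'$ are $T,T+1,\dots,T+\ell$ and $T'=T+\ell+k$, with $\ell\ge0$ and $k\ge2$. Put $d=\ell+k$ and $m=\max\{\ell-1,0\}$. Then $v_T,\dots,v_{T+m}$ is a chain; for $\ell=0$ this follows from (\ref{return}). Consequently
\begin{equation}
\label{step}
v_T=\tau+\beta^{-d}v_{T'},\qquad\tau=\beta^{-m}(r+r'),
\end{equation}
where $r\in R_m$ and $r'=v_{T+m}-\beta^{m-d}v_{T'}$. Note that $|\tau|\le2\delta^2$ and $|r'|\le h+1$. Let $D_k$ be the set of all values of $r'$ that occur for a given $k$.

The arithmetic of $\beta$ enters only through two properties, which we verify below:

(i) for all $k\ge2$, every interval $I$ contains at most $C(1+|I|/\delta^k)^s$ points of $D_k$;

(ii) $\tau=0$ whenever $d\le d_0$, where $d_0$ is a large constant to be chosen.

Let $E$ be the set of values $v_T$ at the returns of all orbits, of all the couplings considered, that have infinitely many returns. We show that (i) and (ii) give $\dim_H E\le t$ for any fixed $t\in(s,1)$. For $Y\subset\mathbb R$, let $H(Y)$ be the infimum of $\sum|I_i|^t$ over countable covers of $Y$ by intervals, and put
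\begin{equation}
M(Y)=\sup_I\,H(Y\cap I)/|I|^s ,
\end{equation}
where $I$ runs over the intervals of finite positive length. This quantity is monotone, countably subadditive, translation invariant, and finite on bounded sets. It scales as $M(\beta^{-i}Y)=\beta^{-i(t-s)}M(Y)$.

Consider the pairs $(r,r')\in R_m\times D_k$ with $r+r'\in I$. By (\ref{count}) there are at most $C(1+|I|)^s$ choices of $r$. By (i) and the boundedness of $D_k$, each allows at most $C(1+\min\{|I|,1\}/\delta^k)^s$ choices of $r'$. So there are at most $C(1+|I|/\delta^k)^s$ pairs.

If $Y\subset[-\delta^k,\delta^k]$, a bound of the same form holds for the number of translates $r+r'+Y$ that meet $I$. Each contributes at most $M(Y)\min\{|I|,2\delta^k\}^s$ to the content $H$ in $I$. Multiplying the two bounds,
\begin{equation}
\label{sum}
M(R_m+D_k+Y)\le CM(Y).
\end{equation}

Apply this to $Y=\beta^{m-d}(E\cap[-\delta^k,\delta^k])$. By Eq.~(\ref{step}), the points of $E$ whose passage to the next return has a given type $(\ell,k)$ form a set with $M\le C\beta^{-d(t-s)}M(E)$. There are fewer than $d$ types for each $d$.

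Let $E^*\subset E$ consist of the points that start a passage with $\tau\ne0$. Following an orbit to its first such passage shows that $E\subset\{0\}\cup\bigcup_{i\ge0}\beta^{-i}E^*$. Using (ii), we obtain
\begin{equation}
M(E)\le\frac{M(E^*)}{1-\beta^{s-t}}\le CM(E)\sum_{d>d_0}d\,\beta^{-d(t-s)} .
\end{equation}
Choose $d_0$, independently of $N$, so that the factor multiplying $M(E)$ on the right is less than one. Since $M(E)$ is finite, it vanishes. Thus $H(E)=0$ and $\dim_H E\le t$.

At any split, $v_n-N\beta^{n+1}\bar x_0$ belongs to the countable set $\mathbb Z[\beta]$. An orbit with infinitely many splits therefore has $\bar x_0$ in a fixed countable union $Z$ of affine copies of $K\cup E$. Since $\dim_H Z\le t<1$, almost every orbit synchronizes. Hence $\rho_c\ge\kappa/N$ whenever (i) and (ii) hold.

It remains to check these properties. For a given $k$, (i) holds if $\#D_k\le C$. It also holds if
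\begin{equation}
\label{sep}
D_k\text{ is }\delta^{k/2}\text{-separated},\qquad\#D_k\le\delta^{-ks/2}.
\end{equation}
Indeed, an interval shorter than $\delta^{k/2}$ then contains at most one point, and for a longer one $\#D_k\le(|I|/\delta^k)^s$.

Let $\beta=p/q$ be rational. Since $N\bar z_{n+1}-\beta N\bar z_n\in\beta\mathbb Z$, any two splits $n$ and $n+i$ satisfy $v_n-\beta^{-i}v_{n+i}\in p^{-i}\mathbb Z$. Hence $D_k$ is a bounded subset of $p^{-k-1}\mathbb Z$, and (\ref{sep}) holds for all $k\ge2$ once $N$ is large. Also $\tau\in p^{-d}\mathbb Z$, so (ii) holds as soon as $2\delta^2<p^{-d_0}$. For $\beta\le2$ the number $\kappa<1$ was arbitrary, so (B) is proved for rational slopes.

Now let $\beta\in(1,2)$ be transcendental and put $b=1/\beta$. Following the mean from $T$ to $T'$ gives
\begin{align}
v_i-bv_{i+1}&=Nb-j_i\quad(T\le i<T+\ell),\nonumber\\
v_{T+\ell}-b^kv_{T'}&=N\xi-j_{T+\ell},\label{digits}
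\end{align}
where $\xi=b^k+\sum_{i=1}^{k-1}a_ib^i$, and the $a_i\in\{0,1\}$ are the integer parts during the pause. Each $r'$ is thus of the form $-A_0+A_1b+N\sum_{i=2}^{k+1}a_i'b^i$, with $A_0,A_1\in\{0,\dots,N\}$ and $a'_i\in\{0,1\}$. So $\#D_k\le(N+1)^22^k$. The difference of two distinct elements is $P(b)$, where $P$ belongs to a family of at most $(2N+1)^23^k$ nonzero integer polynomials.

On any interval $[1/2,b_0]$ with $b_0<1$, these polynomials satisfy
\begin{equation}
\label{sub}
\mathrm{Leb}\{b:|P(b)|<\omega\}\le C(2^k\omega)^c\quad(0<\omega<2^{-k}),
\end{equation}
where $C,c>0$ depend only on $b_0$. This is clear if $P$ has degree at most one. Otherwise $P''(b)=\pm Ni(i-1)b^{i-2}Q(b)$, where $i$ is the lowest exponent $\ge2$ in $P$, $Q(0)=1$, and the $j$th coefficient of $Q$ has modulus at most $(j+1)^2$.

By Jensen's formula, $Q$ has at most $\nu=\nu(b_0)$ zeros in the disc of radius $(1+b_0)/2$. Dividing them out and applying Harnack's inequality gives $|Q(b)|\ge\gamma^\nu/C$ when $b\in[1/2,b_0]$ is at distance at least $\gamma\le1$ from these zeros. Outside a set of length at most $2\nu\gamma$, we thus have $|P''|\ge2^{-k}\gamma^\nu/C$ on at most $\nu+1$ intervals. On each of them the set $\{|P|<\omega\}$ has length at most $C(2^k\omega/\gamma^\nu)^{1/2}$. The choice $\gamma^{\nu+2}=2^k\omega$ proves (\ref{sub}).

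Take $\omega=(2N^{-1/4})^{k/2}\ge\delta^{k/2}$. The set of $b$ for which the separation in (\ref{sep}) fails has measure at most $N^2(CN^{-c/8})^k$. This is summable over large $N$ and $k>k_0$ if $k_0\ge32/c$. If also $k_0\ge32/s$, the cardinality bound in (\ref{sep}) holds for $k>k_0$ and large $N$. By the Borel--Cantelli lemma, almost every $\beta$ satisfies (\ref{sep}) for all $k>k_0$ and all large $N$.

When $k$ is bounded, $\xi$ takes finitely many values, none equal to $0$ or $1$. Since $\theta_{T+\ell}=\xi+O(N^{-1/2})$, Eq.~(\ref{cantelli}) gives $v_{T+\ell}=O(1)$, and all right-hand sides in (\ref{digits}) are bounded. Hence $\#D_k\le C$ for $k\le k_0$. This completes (i) and fixes $d_0$.

For $d\le d_0$ the same boundedness shows that
\begin{equation}
\tau=c_1\{Nb\}+b^\ell\{N\xi\}+c_2 ,
\end{equation}
where braces denote fractional parts and $(c_1,c_2,\ell,\xi)$ belongs to a finite list independent of $N$. The numbers $1,b,\xi$ are rationally independent, because $k\ge2$. By Weyl's theorem \cite{kuipers}, the points $(\{Nb\},\{N\xi\})$ are equidistributed in the unit square. Since $\delta\to0$, the inequality $|\tau|\le2\delta^2$ can hold only for a set of $N$ of density zero. For all other $N$ no passage has $d\le d_0$, so (ii) holds. A diagonal choice of these sets of $N$, as $\kappa\to1$ along a sequence, completes the proof of (B).

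The coupling entered this proof only through Eq.~(\ref{basic}). The same exceptional set $Z$ therefore serves for all couplings with $\rho\le\kappa/N$, {\it even if they change at every step in response to the state}. For rational $\beta\le2$, Eq.~(\ref{s}) bounds its dimension by $\ln[1+(\beta-1)\kappa]/\ln\beta+o(1)$.

Finally we prove (C). Let $\beta>N+1$ and $\beta\rho<1$. We compare expansion with cutting, as in the growth lemmas of hyperbolic dynamics \cite{chernov} and in Refs.~\cite{li,zhang}. A {\it segment} of length $L$ is a set $\{\mathbf y+u\mathbf e:u\in J\}\subset[0,1)^N$, where $J$ is an interval of length $L>0$. By Fubini's theorem it suffices to take $\mathbf y_0$ uniformly distributed on a segment.

One iteration stretches a segment by $\beta$ and cuts it into at most $1+N\lceil\beta L\rceil$ segments. Let $L_n$ be the length of the piece that contains $\mathbf y_n$. Given the sequence of pieces up to time $n$, the point $\mathbf y_n$ is uniform on the last one. The conditional expectation of $1/L_{n+1}$ is therefore at most
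\begin{equation}
\frac{N+1}{\beta L_n}+N .
\end{equation}
So the expectations of $1/L_n$ are bounded, and Fatou's lemma gives $\limsup L_n>0$ almost surely. By L\'evy's zero--one law, it is enough to show that the probability of synchronization has a positive lower bound on the segments longer than any given length. We do this in three stages.

First, the length reaches $1/N$. If an image has more than $N+1$ pieces, some component is cut twice, at parameter values one unit apart, and at most $N$ pieces lie between these cuts. In every case the longest piece thus has length at least $\min\{\beta L/(N+1),1/N\}$. Following the longest piece for a bounded number of steps, which has probability bounded below, we reach $L\ge1/N$.

Second, such a segment can be contracted while keeping $L\ge1/N$. Its image before cutting is $\{\mathbf z+u\mathbf e\}$, with $u$ in an interval longer than $1+1/N$. Choose $\mathbf k\in\mathbb Z^N$ minimizing $\sigma(\mathbf z-\mathbf k)$, and let $\mathbf w$ be the projection of $\mathbf z-\mathbf k$ on $\mathbf e^\perp$. (This is reduction to the Voronoi cell of the lattice $A^*_{N-1}$ \cite{conway}.) Changing $k_i$ by $\pm1$ changes $|\mathbf w|^2$ by $\mp2w_i+1-1/N$, so minimality gives
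\begin{equation}
|w_i|\le\frac12-\frac1{2N}.
\end{equation}
The points $\mathbf w+u\mathbf e$ with $|u-1/2|<1/(2N)$ then lie inside the unit cube. The image is long enough to contain an integer translate of this whole segment. Hence, with probability at least $1/(\beta N)$, the next piece has length at least $1/N$ and deviation $\sigma(\mathbf w)\le\sigma(\mathbf z)\le\beta\rho\,\sigma(\mathbf y)$. A bounded number of repetitions makes the deviation smaller than any prescribed $\sigma_0$.

Third, we restart the clock on such a segment. Until the first split the mean evolves by $f$. A first split at time $n$ requires $f^n(\bar y_0)$ to lie within $\sqrt N(\beta\rho)^n\sigma_0$ of $0$ or $1$. R\'enyi \cite{renyi} proved that $f$ has an invariant probability density between $1-1/\beta$ and $(1-1/\beta)^{-1}$. The values of $\bar y_0$ that ever lead to a split therefore have measure at most
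\begin{equation}
\frac{2\sqrt N\,\sigma_0}{(1-1/\beta)^{2}}\sum_{n\ge1}(\beta\rho)^n ,
\end{equation}
which is less than $1/(2N)$ for small $\sigma_0$. At least half of the segment then synchronizes, and (C) follows.

In conclusion, the linear criterion is exact for every symmetric coupling when $\beta>N+1$. In that range this proves the threshold proposed in Refs.~\cite{celia,pereira} for power-law lattices with any decay exponent. At fixed slope, on the other hand, no size-independent bound on $\lambda_\perp$ guarantees synchronization. For rational $\beta\le2$ the optimal condition is $\lambda_\perp<\ln(\beta/N)+o(1)$.

This threshold refers to the whole class of symmetric couplings. The extremal matrices (\ref{B}) are not of power-law form, and a particular family may synchronize well beyond $\rho_c$. We have not determined the optimal constant for $\beta>2$, nor what happens for the slopes and sizes excluded in (B).

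\end{document}
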